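\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oct}{\mathbb{R}^3_{\geqslant 0}}
\newcommand{\Pyr}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Monotonicity of the Newton number via Pick's formula]
{Monotonicity of the Newton number for surface singularities via Pick's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brzostowski, Krasi\'nski and Walewska proved that adding a lattice point to a
convenient Newton polyhedron in $\R^3$ never raises the Newton number, and
preserves it exactly when the added region is a pyramid of height one over a
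coordinate plane through that point. We give a short proof of this theorem. The
drop of the Newton number is written as an integral of Newton numbers of plane
lattice polygons, and both assertions then follow from Pick's formula.
\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic germ $f\colon(\mathbb{C}^n,0)\to(\mathbb{C},0)$ with an
isolated critical point, whose Newton polyhedron $\Gamma_+(f)$ meets every
coordinate axis. Kouchnirenko \cite{Kou76} showed that, for generic
coefficients, the Milnor number of $f$ is the \emph{Newton number}
$\nu(\Gamma_+(f))$, an alternating sum of volumes of the regions under
$\Gamma_+(f)$ in the coordinate subspaces.

Problem 1982-16 of Arnold \cite{Arn04} asks for an elementary reason why $\nu$
cannot increase when the Newton polyhedron is enlarged. Proofs of this
inequality for all $n$ are due to Furuya \cite{Fur04}, Gwo\'zdziewicz
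\cite{Gwo08} and Bivi\`a-Ausina \cite{Biv09}. For $n=3$, Brzostowski,
Krasi\'nski and Walewska \cite{BKW19} also determined when equality holds
(Theorem~\ref{main} below). They treat four positions of the added point $P$
separately. For $P$ on an axis they inscribe two families of tetrahedra in the
added region, and then pass from facet to facet, with a further case analysis at
each step. An $n$-dimensional version of their criterion was stated by
Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS22}, who build on Furuya's
simplicial decompositions. Selyanin \cite{Sel24} showed that the pyramid
criterion fails for $n=4$. He proved that, in any dimension, equality holds
exactly when the projection of the added region along the line $OP$ has Newton
number zero. This is obtained from a non-negative form of Kouchnirenko's
formula, which rests on Ehrhart theory and local $h$-polynomials.

In this note we prove the theorem of \cite{BKW19} from the formula for the
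volume of a pyramid and Pick's formula. We slide $P\neq0$ parallel to a
coordinate axis until it reaches the polyhedron, at time $\ell$. The facets
visible at time $t$ project along this axis onto a lattice polygon $S_t$, and
the Newton number drops by
\[ \int_0^\ell N(S_t)\,dt, \]
where $N$ is a planar Newton number. Given Pick's formula, the inequality
$N\geqslant0$ follows from the fact that a polygon has at least three sides, and
$N=0$ forces a triangle of height one. All points $P\neq0$ are handled by the
same identity. No facet is triangulated, and neither the shapes of the facets
nor their mutual positions have to be examined.

The idea of lowering the dimension by a projection comes from \cite{Fur04} and
\cite{Sel24}. For $P$ on an axis, $S_0$ is Selyanin's projection, and the case
of a constant family $S_t$ is an instance of Furuya's product formula
\cite[Corollary~1.5]{Fur04}. Watching the visible facets from a point that moves
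along a line is the device of Bruggesser and Mani \cite{BM71}, and the use of
Pick's formula for Newton numbers of plane curves is classical. The easy
implication of the theorem is the computation of \cite{BKW19}, written
uniformly. What we add is the integral identity and the deduction of the theorem
from it. No result of the papers just mentioned is used in the proof.

\section{Polyhedra}

We work in $\R^3$, with coordinates $(x,y,z)$ and standard basis $e_1,e_2,e_3$.
A \emph{Newton polyhedron} is a set $\Gamma_+=\conv(A+\Oct)$ with
$\varnothing\neq A\subset\mathbb{N}_0^3$. Its vertices are lattice points. We
always assume that it is \emph{convenient}, that is, meets all three axes. Then
$\Oct\setminus\Gamma_+$ is bounded, the unbounded facets of $\Gamma_+$ are its
intersections with the coordinate planes, and $\Gamma_+$ is cut out of $\Oct$ by
one inequality
\[ \varphi_F(x,y,z):=x+\beta_Fy+\gamma_Fz-\alpha_F\geqslant0,
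   \qquad \alpha_F,\beta_F,\gamma_F>0, \]
for each compact facet $F$. Let $\Gamma$ be the union of the compact facets. The
projection $\pi(x,y,z):=(y,z)$ is injective on $\Gamma$, because
$\varphi_F(Y-se_1)<0$ for $Y\in F$ and $s>0$.

For each of the eight coordinate subspaces $E$, from $\{0\}$ to $\R^3$, put
$V_E(X):=k!\vol_k(X\cap E)$, where $k=\dim E$ and a point has $\vol_0=1$. The
\emph{Newton number} is
\[ \nu(\Gamma_+):=\sum_E(-1)^{3-\dim E}\,V_E(\Oct\setminus\Gamma_+). \]
The planes $\{\varphi_F=0\}$ miss the origin, so $V_E(\Gamma)=0$ for every $E$.
In particular, replacing $\Oct\setminus\Gamma_+$ by its closure does not change
$\nu$.

Let $B$ be a finite union of convex polytopes in a $k$-dimensional affine
subspace, and $Q$ a point at distance $h>0$ from this subspace. The
\emph{pyramid} $\Pyr(B,Q)$, of \emph{height} $h$, is the union of the segments
from the \emph{apex} $Q$ to the points of the \emph{base} $B$. We have
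\begin{equation}\label{pyr}
 (k+1)!\vol_{k+1}\Pyr(B,Q)=h\cdot k!\vol_kB.
\end{equation}

A compact facet $F$ is \emph{visible} from a point $X\in\Oct\setminus\Gamma_+$
if $\varphi_F(X)<0$. Let $U(X)$ be the union of these facets. We recall a
standard fact, with its proof.

\begin{lemma}\label{visible}
The set $U(X)$ consists of the points at which rays from $X$ first meet
$\Gamma_+$. It is homeomorphic to a closed disc.
\end{lemma}

\begin{proof}
For $Y\in\Gamma_+$ the segment $[X,Y]$ lies in $\Oct$. So $Y$ is its first point
in $\Gamma_+$ exactly when some $\varphi_F$ is zero at $Y$ and negative at $X$.
This is the first assertion. Now take a plane $K$ strictly separating $X$ from
$\Gamma_+$. Central projection from $X$ maps the compact set $U(X)$ continuously
and bijectively onto $K\cap\conv(\Gamma_+\cup\{X\})$. Hence $U(X)$ is
homeomorphic to a compact convex set of dimension two.
\end{proof}

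By a \emph{lattice polygon} we mean a compact region $S\subset\R^2$ bounded by a
simple closed polygonal line with vertices in $\mathbb{Z}^2$; it need not be
convex. If $S$ has $i$ interior lattice points, and the lattice points on its
boundary cut the boundary into $b$ segments, then \emph{Pick's formula}
\cite{Pic99} reads
\[ 2\vol_2S=2i+b-2. \]

Suppose that $m\in\{0,1,2\}$ of the two coordinate axes of $\R^2$ have been
declared \emph{walls}. For a lattice polygon $S\subset\R^2_{\geqslant0}$, let
$\lambda(S)$ be the total length of its intersection with the walls, and put
\[ N(S):=2\vol_2S-\lambda(S)+\varepsilon, \]
where $\varepsilon=1$ if $m=2$, and $\varepsilon=0$ otherwise.

\begin{lemma}\label{plane}
We have $N(S)\geqslant0$. If $N(S)=0$, then $S$ is a triangle with a side on a
wall and of height $1$ over that wall.
\end{lemma}

\begin{proof}
Let $c$ be the number of those of the $b$ boundary segments that are not
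contained in a wall. The remaining ones have length $1$, so $b=\lambda(S)+c$ and
\[ N(S)=2i+c-2+\varepsilon. \]
The sides of a polygon span at least three different lines, so $c+m\geqslant3$.
Hence $N(S)\geqslant1-m+\varepsilon$, which equals $1$ for $m=0$, and $0$ for
$m=1,2$.

If $N(S)=0$, then $m\geqslant1$ and $c+m=3$. The sides then span exactly three
lines, the walls among them, so $S$ is a triangle with a side on each wall. Let
$a$ be the length of such a side and $h$ the height over it. For $m=1$ we get
$0=N(S)=a(h-1)$, so $h=1$. For $m=2$ the triangle has its legs $a,h$ on the
walls and $0=N(S)=(a-1)(h-1)$, so one of the legs has length $1$.
\end{proof}

\section{The main Theorem}

For $P\in\mathbb{N}_0^3\setminus\Gamma_+$ put
\[ \Gamma_+^P:=\conv(\Gamma_+\cup\{P\}),\qquad
   \Gamma_+^P-\Gamma_+:=\overline{\Gamma_+^P\setminus\Gamma_+}. \]
Every ray from $P$ in $P+\Oct$ meets $\Gamma_+$, so $\Gamma_+^P$ is again a
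convenient Newton polyhedron. Any larger Newton polyhedron is reached from
$\Gamma_+$ by adding its new vertices one at a time. The comparison of two
nested polyhedra thus comes down to the following statement.

\begin{theorem}[Brzostowski, Krasi\'nski, Walewska \cite{BKW19}]\label{main}
For every convenient Newton polyhedron $\Gamma_+\subset\Oct$ and every
$P\in\mathbb{N}_0^3\setminus\Gamma_+$:
\begin{enumerate}
\item $\nu(\Gamma_+^P)\leqslant\nu(\Gamma_+)$;
\item equality holds if and only if, for some coordinate plane $H$ containing
$P$, the set $\Gamma_+^P-\Gamma_+$ is a pyramid of height $1$ whose base is
$(\Gamma_+^P-\Gamma_+)\cap H$.
\end{enumerate}
\end{theorem}

\begin{example}
Take the Newton polyhedron of $x^a+y^b+z^c$ and $P=(p,0,0)$ with $0<p<a$. The
Newton number drops by $(a-p)(b-1)(c-1)$. The added region is a tetrahedron, of
height $b$ over $\{y=0\}$ and of height $c$ over $\{z=0\}$.
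\end{example}

\section{Proof of the Theorem}

Write $D:=\Gamma_+^P-\Gamma_+$ and $\delta:=\nu(\Gamma_+)-\nu(\Gamma_+^P)$. By
Lemma~\ref{visible}, the set $\Gamma_+^P\setminus\Gamma_+$ is the union of the
half-open segments $[P,Y)$ with $Y\in U(P)$, and different points $Y$ lie on
different rays from $P$. Hence
\begin{equation}\label{union}
 D=\bigcup_{F\text{ visible from }P}\Pyr(F,P).
\end{equation}
A coordinate that is positive at $P$ is positive on every $[P,Y)$. So for a
coordinate subspace $E$ not containing $P$ we have $D\cap E\subset\Gamma$, and
therefore
\begin{equation}\label{delta}
 \delta=\sum_{E\ni P}(-1)^{3-\dim E}\,V_E(D).
\end{equation}

We begin with the sufficiency of the condition in item (2). Let, say,
$P\in H=\{z=0\}$ and $D=\Pyr(D\cap H,Q)$ with $z(Q)=1$. For small $s>0$ the
point $P+se_3$ lies in $D$, so it equals $(1-s)Z+sQ$ for some $Z\in D\cap H$.
Thus if $x$ or $y$ vanishes at $P$, it also vanishes at $Q$. The subspaces in
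\eqref{delta} split into pairs $E\subset H$ and $E'=E+\R e_3$, and we have just
seen that $Q\in E'$. Hence $D\cap E'=\Pyr(D\cap E,Q)$, and $V_{E'}(D)=V_E(D)$ by
\eqref{pyr}. The terms of \eqref{delta} cancel in pairs, so $\delta=0$.

It remains to show that $\delta\geqslant0$, and that $\delta=0$ implies:
\begin{itemize}
\item[$(\star)$] there are a coordinate plane $H\ni P$ and a point $Q$ at
distance $1$ from $H$ such that all vertices of the facets visible from $P$ lie
in $H\cup\{Q\}$.
\end{itemize}
Indeed, no compact facet lies in $H$. So under $(\star)$ each $\Pyr(F,P)$ in
\eqref{union} is the convex hull of $Q$ and some points of $H$, which gives
$D=\Pyr(D\cap H,Q)$.

\medskip
\textbf{1.} $P\neq0$. Permuting the coordinates, we may assume that $x(P)>0$. As
walls we take the lines $\pi(H)$, where $H$ runs over the coordinate planes
through $P$; these planes are among $\{y=0\}$ and $\{z=0\}$. Put
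\[ d_F:=-\varphi_F(P),\qquad \ell:=\max_F d_F>0. \]
Since $\varphi_F(P+te_1)=t-d_F$, the point $P+te_1$ enters $\Gamma_+$ at
$t=\ell$, and before that it sees exactly the facets with $d_F>t$. For
$0\leqslant t<\ell$ let
\[ S_t:=\pi\bigl(U(P+te_1)\bigr)=\bigcup_{d_F>t}\pi(F). \]
This set is tiled by convex lattice polygons. By Lemma~\ref{visible} and the
injectivity of $\pi$ on $\Gamma$, it is homeomorphic to a closed disc. So $S_t$
is a lattice polygon.

\begin{claim}
$\displaystyle\delta=\int_0^\ell N(S_t)\,dt$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $F$ be visible from $P$, and let $H\ni P$ be a coordinate plane, if there is
one. The affine map $(x,y,z)\mapsto(\varphi_F(x,y,z),y,z)$ preserves volume, and
maps $H$ onto itself preserving area. It sends $F$ to $\{0\}\times\pi(F)$, and
$P$ to a point at distance $d_F$ from $\{x=0\}$. By \eqref{pyr},
\[ V_{\R^3}(\Pyr(F,P))=d_F\cdot2\vol_2\pi(F),\qquad
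   V_H(\Pyr(F,P))=d_F\cdot\vol_1\bigl(\pi(F)\cap\pi(H)\bigr). \]
We sum over the visible facets. The pyramids have disjoint interiors. Nothing is
counted twice in $H$ either, since an edge in $H$ belongs to the facet
$\Gamma_+\cap H$, and so to at most one compact facet. As $\pi(F)$ is a tile of
$S_t$ precisely for $0\leqslant t<d_F$, we obtain
\[ V_{\R^3}(D)=\int_0^\ell2\vol_2S_t\,dt,\qquad
   \sum_{H\ni P}V_H(D)=\int_0^\ell\lambda(S_t)\,dt. \]
The sum \eqref{delta} has a further term only if $P$ lies on the $x$-axis, that
is, if $\varepsilon=1$. This term is the length $\ell$ of $[P,P+\ell e_1]$.
\end{proof}

The Claim and Lemma~\ref{plane} give $\delta\geqslant0$. Suppose that
$\delta=0$. Then $N(S_0)=0$, because $S_t=S_0$ for small $t$. By
Lemma~\ref{plane}, $S_0$ is a triangle of height $1$ over a wall $\pi(H)$, so
its apex is its only lattice point off that wall. Now $\pi$ maps the vertices of
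the visible facets injectively to lattice points of $S_0$, and turns the
distance from $H$ into the distance from $\pi(H)$. This gives $(\star)$.

\medskip
\textbf{2.} $P=0$. Here $\Gamma_+^P=\Oct$ and $\delta=\nu(\Gamma_+)$. Suppose
that $\Gamma_+$ contains a basis vector, say $e_3$. A point of $\mathbb{N}_0^3$
with $z\geqslant1$ lies in $e_3+\Oct$, so it is not a vertex of $\Gamma_+$
unless it is $e_3$. Thus $(\star)$ holds with $H=\{z=0\}$ and $Q=e_3$, and
$\delta=0$ by the sufficiency proved above.

Otherwise all vertices of $\Gamma_+$ satisfy $x+y+z\geqslant2$. Adding in turn
those of $2e_1,2e_2,2e_3$ that are missing, we arrive at
$\Gamma_+':=\Oct\cap\{x+y+z\geqslant2\}$. By case \textbf{1},
\[ \delta=\nu(\Gamma_+)\geqslant\nu(\Gamma_+')=8-12+6-1=1. \]
The theorem is proved.\qed

\medskip
Case \textbf{2} also yields the corollary drawn in \cite{BKW19}.

\begin{corollary}
The Newton number of a convenient Newton polyhedron in $\Oct$ is non-negative.
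It vanishes exactly when the polyhedron contains one of $e_1,e_2,e_3$.
\end{corollary}

\begin{remark}
The corollary is due, in every dimension, to Furuya
\cite[Corollaries~2.4 and~2.5]{Fur04}. The comparison with a half-space
$\{x+y+z\geqslant a\}$ in case \textbf{2} follows that paper.
\end{remark}

\begin{remark}
The Claim computes the drop as well. Take the example of \cite{BKW19}: the
Newton polyhedron of $x^6+2y^6+z(x^2+y^2)+z^4$ and $P=(3,2,0)$. Only one facet
is visible, with $\varphi_F=x+y+4z-6$, so $\ell=1$. The only wall is $\{z=0\}$,
and $S_t$ has vertices $(0,0)$, $(6,0)$, $(2,1)$, $(0,1)$. Hence
$\delta=2\cdot4-6=2$, in agreement with the values $\nu(\Gamma_+)=15$ and
$\nu(\Gamma_+^P)=13$ found there.
\end{remark}

\end{document}
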